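\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Complete cotorsion pairs which do not lift to complexes]
{On complete cotorsion pairs which do not lift to chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theor]{Notation}
\newtheorem{setup}[theor]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Mod}[1]{{#1}\hbox{\rm -Mod}}
\newcommand{\Cpx}[1]{\mathbf{C}({#1})}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}
\newcommand{\dg}[1]{\hbox{\rm dg-}\tilde{#1}}
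\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rk}{\mathsf{V}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\begin{abstract}
A cotorsion pair of modules induces two cotorsion pairs of unbounded complexes. Gillespie's question asks whether these are complete whenever the original pair is. The answer is known to be positive for hereditary pairs and for pairs generated by a set. We show that the general question is independent of ZFC, relative to large cardinals. Our main result assumes that there is a strongly compact cardinal and that the measurable cardinals form a set. It provides a ring and a complete cotorsion pair, cogenerated by a single module, for which neither of the induced pairs is complete.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
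\tableofcontents

\section*{Introduction}

Many constructions of resolutions, model structures and adjoints between homotopy categories start by turning approximations of modules into approximations of unbounded complexes. The standard framework for this step is due to Gillespie~\cite{G}. He attached to a cotorsion pair $(\A,\B)$ two cotorsion pairs of complexes,
$$ (\dg\A,\tilde\B) \qquad\textrm{and}\qquad (\tilde\A,\dg\B), $$
where $\tilde\A$ and $\tilde\B$ consist of the acyclic complexes with cycles in $\A$ and in $\B$, respectively. The problem whether these pairs inherit completeness from $(\A,\B)$ goes back to that paper and is known as Gillespie's question. There are two main positive results:
\begin{enumerate}
\item Yang and Liu~\cite{YL} proved that both induced pairs are complete if $(\A,\B)$ is a complete \emph{hereditary} cotorsion pair of modules. This is the case needed for abelian model structures. Yang and Ding~\cite{YD} studied the question in bicomplete abelian categories. Herbera, Pitsch, Saor\'\i n and Virili~\cite{HPSV} showed that the construction in~\cite{YD} needs an additional hypothesis, such as exactness of products, and gave a partial positive answer in that generality.

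\item If a cotorsion pair of modules is \emph{generated by a set}, then so are the induced pairs; see~\cite[Theorem 4.2]{St} and~\cite[Propositions 3.12 and 3.13]{YDu}. They are then complete by the theorem of Eklof and Trlifaj~\cite{ET}. A related criterion in terms of purity was given by Wang and Liu~\cite{WL}.
\end{enumerate}

To our knowledge, it has remained open whether completeness of $(\A,\B)$ alone suffices. We answer this question, for both induced pairs, in Theorem~\ref{thm:main} and Corollary~\ref{cor:independence}:
\begin{itemize}
\item Suppose that there is a strongly compact cardinal and that the measurable cardinals form a set. Then there is a complete cotorsion pair $(\A,\B)$ of modules such that $\tilde\B$ is not preenveloping and $\tilde\A$ is not precovering. In particular, neither induced pair is complete.
\item If Vop\v{e}nka's principle is consistent, then Gillespie's question for module categories is undecidable in ZFC.
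\end{itemize}

The obstruction is one of size. In our examples, the cycles of an approximation in one degree force strictly larger cycles a few degrees further on. Since $\bbZ$ is unbounded in both directions, this produces an infinite descending sequence of cardinals. The difficulty is to obtain such growth from a cotorsion pair which is itself complete. For this we use a module which has very few homomorphisms from its direct powers and has no non-split extensions with any of them.

\smallskip

The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:module} we construct the module just mentioned; this is the only part of the counterexample which uses large cardinals. Section~\ref{sec:examples} contains one construction for each of the two induced pairs, and Section~\ref{sec:consequences} draws the conclusions. The positive half of the independence statement is a short reflection argument, which we include in Appendix~\ref{sec:vopenka} for completeness.

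Set theory is known to affect the completeness of cotorsion pairs of modules. Eklof and Shelah~\cite{ES} proved that an incomplete cotorsion pair of abelian groups consistently exists, and Cox~\cite{Cox} showed that Vop\v{e}nka's principle rules this out. Here, in contrast, all modules have approximations, and completeness is lost only in the passage to complexes.

\section{Preliminaries}
\label{sec:prelim}

Rings are associative and unital, and modules are left modules unless stated otherwise. Throughout, $k$ is the field with two elements. Vector spaces, linear maps and unadorned tensor products are over $k$, and $L^*=\Hom_k(L,k)$. The dimension of an infinite vector space equals its cardinality. Hence
\begin{equation} \label{eq:cantor}
|\Hom_k(L,L')| \ge |L^*| = 2^{|L|} \qquad \textrm{if $L$ is infinite and $L'\ne0$.}
\end{equation}

\subsection{Some notions from set theory}

Our general reference is~\cite{Jech}. A poset is {\bf $\kappa$-directed} if each subset of cardinality less than $\kappa$ has an upper bound. A filter is {\bf $\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets. For an infinite cardinal $\lambda$, an ultrafilter on a set $J$ is $\lambda^+$-complete if and only if it contains a class of each partition of $J$ into at most $\lambda$ classes. If there is no measurable cardinal greater than $\lambda$, then all such ultrafilters are principal; see~\cite[Chapter 10]{Jech}.

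Following~\cite{BM}, an uncountable cardinal $\kappa$ is {\bf $\omega_1$-strongly compact} if every proper $\kappa$-complete filter extends to an $\omega_1$-complete ultrafilter. Strongly compact cardinals have this property. Our counterexamples use the following hypothesis:
\begin{enumerate}
\item[(H)] There is an $\omega_1$-strongly compact cardinal, and the measurable cardinals form a set.
\end{enumerate}

\begin{rem} \label{rem:consistency}
Hypothesis (H) is consistent relative to the existence of a strongly compact cardinal $\kappa$. Indeed, if there is no measurable cardinal above $\kappa$, then (H) holds. Otherwise, let $\delta$ be the least one. Then the rank initial segment $\rk_\delta$ of the universe is a model of ZFC in which $\kappa$ is strongly compact and is the largest measurable cardinal.
\end{rem}

{\bf Vop\v{e}nka's principle} states that any proper class of structures of the same language has two distinct members with an elementary embedding between them. It implies the existence of strongly compact cardinals; see~\cite[Chapter 20]{Jech}.

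\subsection{Cotorsion pairs of modules and complexes}

Let $\Lambda$ be a ring. We work in $\Mod\Lambda$ or in the abelian category $\Cpx{\Mod\Lambda}$ of unbounded complexes. Differentials $\partial$ raise the degree, $Z^n(Y)$ denotes the cycles of $Y$ in degree $n$, and $|Y|=\sum_{n\in\bbZ}|Y^n|$. The symbol $\perp$ always refers to orthogonality with respect to $\Ext^1$.

A {\bf cotorsion pair} is a pair of classes $(\A,\B)$ with $\A^\perp=\B$ and $\A={^\perp\B}$. It is {\bf cogenerated} by an object $U$ if $\A={^\perp U}$, and {\bf hereditary} if $\Ext^n(\A,\B)=0$ for all $n\ge1$. It is {\bf complete} if every object $M$ admits exact sequences
$$
0\to B\la A\la M\to 0 \qquad\textrm{and}\qquad 0\to M\la B'\la A'\to 0
$$
with $A,A'\in\A$ and $B,B'\in\B$. By Salce's lemma~\cite{Sal}, it suffices to have sequences of the first kind for all $M$.

A morphism $A\to M$ with $A\in\A$ is an {\bf $\A$-precover} if every morphism from an object of $\A$ to $M$ factors through it. The class $\A$ is {\bf precovering} if every object has an $\A$-precover. {\bf Preenvelopes} and {\bf preenveloping} classes are defined dually. In a complete cotorsion pair, the left class is precovering and the right class is preenveloping.

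\begin{nota}
For a cotorsion pair $(\A,\B)$ in $\Mod\Lambda$, let $\tilde\A$ and $\tilde\B$ be the classes of acyclic complexes all of whose cycle modules lie in $\A$ and in $\B$, respectively. Put $\dg\A={^\perp\tilde\B}$ and $\dg\B=\tilde\A^\perp$. By~\cite[Proposition 3.6]{G}, both $(\dg\A,\tilde\B)$ and $(\tilde\A,\dg\B)$ are cotorsion pairs in $\Cpx{\Mod\Lambda}$. We call them the {\bf induced pairs}.
\end{nota}

Our approximations of modules will be built from the classical universal extensions.

\begin{lemma} \label{lem:universal}
Let $M$ and $U$ be modules over a $k$-algebra. There are a set $J$ and an exact sequence $0\to U^J\to M'\to M\to 0$ with the following properties:
\begin{enumerate}
\item If $\Ext^1(U^J,U)=0$, then $\Ext^1(M',U)=0$.
\item If the projections span $\Hom(U^J,U)$, then every morphism $M'\to U$ factors through $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a basis of $\Ext^1(M,U)$ and take the extension which corresponds to $(j)_{j\in J}\in\Ext^1(M,U)^J\cong\Ext^1(M,U^J)$. The connecting map $\Hom(U^J,U)\to\Ext^1(M,U)$ sends the $j$-th projection to $j$. So it is surjective, and it is bijective under the assumption of (2). Both assertions follow from the long exact sequence.
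\end{proof}

We call $M'$ the {\bf universal extension} of $M$ by $U$.

\section{A module orthogonal to all its powers}
\label{sec:module}

The aim of this section is to show that (H) provides the following data.

\begin{setup} \label{setup}
Let $R$ be a $k$-algebra, $W$ an infinite faithful left $R$-module, and $P$ a right $R$-module. For a vector space $L$, denote by $D(L)$ the left $R$-module $\Hom_k(P,L)$. We require:
\begin{enumerate}
\item[(W1)] For every set $J$, the projections form a basis of $\Hom_R(W^J,W)$.
\item[(W2)] For every set $J$, we have $\Ext^1_R(W^J,W)=0$.
\item[(W3)] Every $D(L)$ embeds into a direct power of $W$, we have $\Ext^1_R(D(L),W)=0$, and there is an isomorphism $\Hom_R(D(L),W)\cong L^*$ which is natural in $L$.
\end{enumerate}
\end{setup}

The main point is (W2), which we deduce from a vanishing result for first derived limits. Write $k[X]$ for the vector space with basis $X$. An element $c\in k[X]$ is the sum of the members of a finite set $\supp c\subseteq X$. In an inverse system of sets $(X_p)_{p\in\Pi}$, we denote by $\pi_{pq}\colon X_q\to X_p$ the transition map for $p\le q$. We use the same symbol for the maps it induces.

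\begin{lemma} \label{lem:supports}
Let $(X_p)_{p\in\Pi}$ be an inverse system of sets over an $\omega_1$-directed poset. Suppose that elements $c_p\in k[X_p]$ satisfy $\supp c_p\subseteq\pi_{pq}(\supp c_q)$ for all $p\le q$. Then there is $p_0\in\Pi$ such that $\pi_{pq}$ maps $\supp c_q$ bijectively onto $\supp c_p$ whenever $p_0\le p\le q$. In particular, $\pi_{pq}c_q=c_p$ for such $p$ and $q$.
\end{lemma}

\begin{proof}
The function $p\mapsto|\supp c_p|$ is non-decreasing and takes values in the natural numbers. It is bounded, because countable subsets of $\Pi$ have upper bounds. Any $p_0$ at which it attains its maximum has the required property.
\end{proof}

\begin{prop} \label{prop:limits}
Let $\kappa$ be $\omega_1$-strongly compact and let $(X_p)_{p\in\Pi}$ be an inverse system of sets over a $\kappa$-directed poset.
\begin{enumerate}
\item The canonical map $k[\varprojlim X_p]\to\varprojlim k[X_p]$ is surjective.
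\item Let $a_{pq}\in k[X_p]$, for $p\le q$, satisfy $a_{pr}=a_{pq}+\pi_{pq}a_{qr}$ whenever $p\le q\le r$. Then there are $p_0\in\Pi$ and elements $u_p\in k[X_p]$ such that
$$ a_{pq}=u_p-\pi_{pq}u_q \qquad\textrm{for all } p_0\le p\le q. $$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:supports} to an element $(c_p)$ of the limit. On the cofinal set of all $p\ge p_0$, the supports form finitely many threads, and $(c_p)$ is their sum.

(2) The sets $\{r\mid r\ge p\}$ generate a proper $\kappa$-complete filter on $\Pi$. Extend it to an $\omega_1$-complete ultrafilter $\U$. For a set $X$, let $X_\U=X^\Pi/\U$ be the ultrapower, which contains $X$ diagonally. There is a natural linear map
$$ k[X_\U]\la k[X]_\U. $$
It is injective, since finitely many distinct elements of $X_\U$ have representatives which are pairwise distinct almost everywhere. It is surjective, since by $\omega_1$-completeness the size of the support of a family $\Pi\to k[X]$ is constant almost everywhere. We identify the two spaces.

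For $p\in\Pi$, let $b_p\in k[(X_p)_\U]$ be the class of the family $(a_{pr})_{r\ge p}$. The assumption gives
\begin{equation} \label{eq:coboundary}
a_{pq}=b_p-\pi_{pq}b_q \qquad\textrm{for all } p\le q.
\end{equation}
Write $b_p=u_p+c_p$, where $u_p\in k[X_p]$ and $\supp c_p$ is disjoint from $X_p$. By~\eqref{eq:coboundary}, the difference $c_p-\pi_{pq}c_q$ lies in $k[X_p]$. Hence $\supp c_p\subseteq\pi_{pq}(\supp c_q)$. Lemma~\ref{lem:supports}, applied to the sets $(X_p)_\U$, yields $p_0$ such that $c_p=\pi_{pq}c_q$ for all $p_0\le p\le q$. For these indices, \eqref{eq:coboundary} is the desired equality.
\end{proof}

\begin{prop} \label{prop:full linear}
Assume \emph{(H)}. There is an infinite vector space $V$ such that, for $E=\End_k(V)$ and every set $J$, the projections form a basis of $\Hom_E(V^J,V)$ and $\Ext^1_E(V^J,V)=0$.
\end{prop}

\begin{proof}
Let $\kappa$ be $\omega_1$-strongly compact. Choose a cardinal $\lambda$ above all measurable cardinals with $\lambda^\kappa=\lambda$, and let $V$ have dimension $\lambda$. We may assume that $J\ne\emptyset$. Let $\Pi$ be the set of partitions of $J$ into at most $\lambda$ non-empty classes, where $p\le q$ means that $q$ refines $p$. This poset is $\kappa$-directed because $\lambda^\kappa=\lambda$. The sets $X_p$ of classes of $p$ form an inverse system over $\Pi$.

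Let $V^p\subseteq V^J$ be the submodule of functions which are constant on the classes of $p$. Since $|V|=\lambda$, the module $V^J$ is the directed union of the $V^p$. We have $V^p\cong\Hom_k(k[X_p],V)$, and $k[X_p]$ is isomorphic to a direct summand of $V$. Thus $V^p$ is a direct summand of $E=\Hom_k(V,V)$, so it is projective. Moreover, the evaluation map
$$ L\la\Hom_E(\Hom_k(L,V),V) $$
is bijective for $L=V$, hence also for its summand $L=k[X_p]$. Therefore the inverse system $(\Hom_E(V^p,V))_p$ is isomorphic to $(k[X_p])_p$.

By Proposition~\ref{prop:limits}(1), the space $\Hom_E(V^J,V)=\varprojlim k[X_p]$ is spanned by threads $(x_p)\in\varprojlim X_p$. The classes $x_p\subseteq J$ in such a thread generate a proper filter which contains a class of each $p\in\Pi$. This is a $\lambda^+$-complete ultrafilter, so it is principal. Consequently, some $j\in J$ lies in all $x_p$, and the thread corresponds to the $j$-th projection. The projections are clearly linearly independent, which proves the first assertion.

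Now let $0\to V\to M\to V^J\to 0$ be exact. For each $p$, choose a lift $s_p\colon V^p\to M$ of the inclusion $V^p\subseteq V^J$. The differences
$$ a_{pq}=s_q|_{V^p}-s_p\in\Hom_E(V^p,V)=k[X_p] $$
satisfy the assumption of Proposition~\ref{prop:limits}(2). With $p_0$ and $u_p$ as given there, the lifts $s_p+u_p$ for $p\ge p_0$ are compatible with restriction. Their union splits the sequence.
\end{proof}

\begin{rem}
The computation of $\Hom_E(V^J,V)$ is a form of the classical argument of \L{}o\'s and Eda for slender modules; see~\cite[Chapter III]{EM}. Strongly compact cardinals have been used before to split extensions of modules, for instance by Cort\'es-Izurdiaga and \v{S}aroch~\cite{CS}. In our situation $V$ is larger than $\kappa$, so the ultrapower adds new elements to the sets $X_p$. Lemma~\ref{lem:supports} is what allows us to discard them.
\end{rem}

It remains to change the ring so that (W3) holds as well.

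\begin{theor} \label{thm:setup}
Assume \emph{(H)}. Then there exist $R$, $W$ and $P$ as in Setup~\ref{setup}.
\end{theor}

\begin{proof}
Take $V$ and $E$ from Proposition~\ref{prop:full linear}, and let $\Omega$ be the set of finite dimensional subspaces of $V$, directed by inclusion. Given $U,U'\in\Omega$ and $r\in E$ with $r(U)\subseteq U'$, denote by $r_{U'U}$ the $\Omega\times\Omega$ matrix with the entry $r$ at the position $(U',U)$ and zeros elsewhere. Let $R$ be the algebra spanned by these matrices and the identity matrix. Put $e_U=1_{UU}$.

For an $E$-module $C$, the space of columns $G(C)=C^\Omega$ is an $R$-module. For an $R$-module $M$, put
$$ Q(M)=\varinjlim_{U\in\Omega} e_UM, $$
where the transition map for $U\subseteq U'$ is multiplication by $1_{U'U}$. This is an $E$-module: an element $r\in E$ sends the class of $m\in e_UM$ to the class of $r_{U'U}m$, for any $U'\supseteq r(U)$. An $R$-homomorphism $M\to G(C)$ amounts to a family of linear maps $f_U\colon e_UM\to C$ with $f_{U'}(r_{U'U}m)=rf_U(m)$, that is, to an $E$-homomorphism $Q(M)\to C$. Thus $Q$ is left adjoint to $G$. Both functors are exact, so
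\begin{equation} \label{eq:adjunction}
\Ext^i_R(M,G(C))\cong\Ext^i_E(Q(M),C) \qquad\textrm{for all } i\ge0.
\end{equation}
Also, $QG(C)\cong C$ naturally in $C$.

Put $W=G(V)$. This is an infinite faithful $R$-module, and $W^J\cong G(V^J)$. Hence (W1) and (W2) follow from~\eqref{eq:adjunction} and Proposition~\ref{prop:full linear}.

Finally, let $P=\bigoplus_{U\in\Omega}U^*$. The matrix $r_{U'U}$ acts from the right by sending $\varphi\in(U')^*$ to $\varphi\circ r|_U\in U^*$ and annihilating the other summands. Then
$$ D(L)\cong\prod_{U\in\Omega}(U\otimes L)\subseteq G(V\otimes L), $$
so $D(L)$ embeds into a power of $W$, and $QD(L)\cong V\otimes L$ naturally in $L$. The $E$-module $V$ is projective and $\End_E(V)=k$. Therefore $V\otimes L$ is projective and $\Hom_E(V\otimes L,V)\cong L^*$. Now (W3) follows from~\eqref{eq:adjunction}.
\end{proof}

\section{Complexes without approximations}
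\label{sec:examples}

In this section we fix $R$, $W$ and $P$ as in Setup~\ref{setup}. No further set-theoretic assumption is needed.

\subsection{Two auxiliary lemmas}

For an $R$-module $N$, put
$$ N^\vee=\Hom_R(N,W), \qquad \widehat N=\Hom_k(N^\vee,W), \qquad \overline N=\widehat N/\iota(N), $$
where $\iota\colon N\to\widehat N$ is the evaluation map. These constructions are functorial, and $\widehat N$ is isomorphic to a direct power of $W$.

\begin{lemma} \label{lem:completion}
Suppose that $N$ embeds into a direct power of $W$. Then:
\begin{enumerate}
\item The map $\iota$ is injective, and every homomorphism $\widehat N\to W$ is the evaluation at a unique element of $N^\vee$.
\item $\Hom_R(\overline N,W)=0=\Ext^1_R(\overline N,W)$.
\end{enumerate}
This applies to all free modules and to all modules $D(L)$.
\end{lemma}

\begin{proof}
The injectivity of $\iota$ is clear, and the rest of (1) is (W1) for a basis of $N^\vee$. It follows that the restriction $\Hom_R(\widehat N,W)\to\Hom_R(N,W)$ is bijective. Together with (W2), this gives (2). The last sentence holds by the faithfulness of $W$ and by (W3).
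\end{proof}

The second lemma is a linear version of the construction of independent families of functions by Hausdorff and by Engelking and Kar\l{}owicz~\cite{EK}.

\begin{lemma} \label{lem:dense}
Let $\mu\ge|W|$ be a cardinal and $\nu=2^\mu$. There are linear maps $\theta_j\colon W^\nu\to W$, for $j<\nu$, such that every linear map $L\to W$ defined on a subspace $L\subseteq W^\nu$ with $|L|\le\mu$ is the restriction of some $\theta_j$.
\end{lemma}

\begin{proof}
Consider the triples $(J,L',\varphi)$, where $J\subseteq\nu$ and the subspace $L'\subseteq W^J$ both have cardinality at most $\mu$, and $\varphi\colon L'\to W$ is linear. There are at most $\nu^\mu=\nu$ of them. For each triple, extend $\varphi$ linearly to $W^J$ and compose with the projection $W^\nu\to W^J$. Enumerate the resulting maps as $(\theta_j)_{j<\nu}$.

Given $L$, choose $J$ of cardinality at most $\mu$ such that each non-zero element of $L$ has a non-zero coordinate in $J$. Then $L$ projects isomorphically onto a subspace $L'\subseteq W^J$, and the assertion follows.
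\end{proof}

\subsection{A complex without a preenvelope}

Let $\Lambda_1$ be the trivial extension of $R\times R$ by the bimodule $R\oplus(R\otimes R)$, with the two summands placed in the two off-diagonal corners. Explicitly, a $\Lambda_1$-module $M$ consists of $R$-modules $M_1$ and $M_2$ together with maps
$$ \alpha\colon M_1\la M_2, \qquad \beta\colon M_2\la M_1, \qquad \alpha\beta=0=\beta\alpha, $$
where $\alpha$ is $R$-linear and $\beta$ is only $k$-linear.

For an $R$-module $N$, let $S_iN$ be the $\Lambda_1$-module with $N$ at the position $i$ and zero at the other one. Let $IN$ have $N$ at both positions, with $\alpha=1$ and $\beta=0$. These functors preserve products, and there is an exact sequence
\begin{equation} \label{eq:IN}
0\to S_2N\la IN\la S_1N\to 0.
\end{equation}
Each $S_i$ is fully faithful and induces isomorphisms on $\Ext^1$. Further,
\begin{equation} \label{eq:formulas}
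\begin{split}
\Hom_{\Lambda_1}(S_1N,M)&\cong\Hom_R(N,\Ker\alpha),\\
\Ext^1_{\Lambda_1}(M,IN)&\cong\Ext^1_R(M_2,N).
\end{split}
\end{equation}
The second formula holds because $I$ is an exact right adjoint of the exact functor $M\mapsto M_2$.

Let $(\A_1,\B_1)$ be the cotorsion pair cogenerated by $S_1W\oplus S_2W$. By~\eqref{eq:IN}, the class $\B_1$ contains $IW$ as well.

\begin{lemma} \label{lem:first complete}
The cotorsion pair $(\A_1,\B_1)$ is complete.
\end{lemma}

\begin{proof}
Given $M$, let $M'$ be the universal extension of $M$ by $IW$, let $M''$ be that of $M'$ by $S_2W$, and let $A$ be that of $M''$ by $S_1W$. The kernel of $A\to M$ is an iterated extension of powers of these three modules, so it lies in $\B_1$. We have to show that $A\in\A_1$.

By (W2), Lemma~\ref{lem:universal}(1) applies at each of the three steps. Thus
$$ \Ext^1(M',IW)=\Ext^1(M'',S_2W)=\Ext^1(A,S_1W)=0. $$
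The $R$-module $A_2=M''_2$ is an extension of $M'_2$ by a power of $W$. So \eqref{eq:formulas} and (W2) give $\Ext^1(A,IW)=0$. Then~\eqref{eq:IN} yields an exact sequence
$$ \Hom(A,IW)\la\Hom(A,S_1W)\la\Ext^1(A,S_2W)\la 0. $$
By (W1) and Lemma~\ref{lem:universal}(2), each morphism $A\to S_1W$ factors through $M''$. It therefore lifts to $IW$, as $\Ext^1(M'',S_2W)=0$. Hence $\Ext^1(A,S_2W)=0$.
\end{proof}

\begin{lemma} \label{lem:closure}
Let $N$ be a free $R$-module and $B\in\B_1$. Then every $R$-homomorphism from $N$ to $\Ker\alpha\subseteq B_1$ extends to a homomorphism $\widehat N\to\Ker\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:completion}(2), both $\Hom(S_1\overline N,S_1W)$ and $\Ext^1(S_1\overline N,S_1W)$ vanish. By~\eqref{eq:formulas}, so does $\Ext^1(S_1\overline N,IW)$. Now~\eqref{eq:IN} gives $\Ext^1(S_1\overline N,S_2W)=0$. Thus $S_1\overline N\in\A_1$, and every morphism $S_1N\to B$ extends to $S_1\widehat N$.
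\end{proof}

\begin{prop} \label{prop:no preenvelope}
Let $X$ be the complex with $S_1W$ in each even degree and zero in each odd degree. Then $X$ has no $\tilde\B_1$-preenvelope.
\end{prop}

\begin{proof}
Suppose that $X\to Y$ is a $\tilde\B_1$-preenvelope, and fix a cardinal $\mu\ge|Y|+|W|$. Take $\nu$ and $(\theta_j)_{j<\nu}$ from Lemma~\ref{lem:dense}. Put $F=W^\nu$ and let $\theta\colon F\to F$ be the linear map with components $\theta_j$.

We define a $2$-periodic complex $T$. In odd degrees it has $IF$. In even degrees it has the module with $F$ at both positions, $\alpha=0$ and $\beta=\theta$. The differentials are obtained by splicing the exact sequences
\begin{gather*}
0\to S_2F\la T^{2m-1}\la S_1F\to 0,\\
0\to S_1F\la T^{2m}\la S_2F\to 0.
\end{gather*}
Then $T\in\tilde\B_1$ and $Z^{2m}(T)=S_1F$. An embedding $W\to F$, used in each even degree, gives a chain map $X\to T$. This map factors through some $g\colon Y\to T$. For $m\in\bbZ$, put
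$$ C_m=\{z\in Z^{2m}(Y)_1\mid\alpha(z)=0\} \qquad\textrm{and}\qquad L_m=g(C_m)\subseteq F. $$
These are $R$-modules. Each $L_m$ contains a copy of $W$, so $\aleph_0\le|L_m|\le\mu$.

We first claim that $\theta(L_m)\subseteq L_{m-1}$. Let $z\in C_m$ and $x=g(z)$. As $Y$ is acyclic, $z=\partial y$ for some $y\in Y^{2m-1}_1$. We have $\partial\alpha(y)=\alpha(z)=0$, so $\alpha(y)=\partial w$ for some $w\in Y^{2m-2}_2$. Then
$$ \partial\beta(w)=\beta\alpha(y)=0 \qquad\textrm{and}\qquad \alpha\beta(w)=0, $$
which means that $\beta(w)\in C_{m-1}$. The non-zero components of the differentials of $T$ are identity maps, and so is $\alpha$ on $T^{2m-1}$. Hence $g(y)$, $g(\alpha(y))$ and $g(w)$ are all equal to $x$ as elements of $F$. Thus $\theta(x)=g(\beta(w))\in L_{m-1}$, as claimed.

Next we show that $|L_{m-1}|>|L_m|$. Let $N=R\otimes L_m$, a free module with $N^\vee=\Hom_k(L_m,W)$. By the claim, $\theta|_{L_m}$ lifts along $g$ to a linear map $L_m\to C_{m-1}$. This extends to an $R$-homomorphism on $N$, and then by Lemma~\ref{lem:closure} to one on $\widehat N$. Composing with $g$, we get a homomorphism
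$$ \varphi\colon\widehat N\la L_{m-1}\subseteq W^\nu \qquad\textrm{with}\qquad \varphi\iota(1\otimes x)=\theta(x) \textrm{ for } x\in L_m. $$
By Lemma~\ref{lem:completion}(1), the $j$-th component of $\varphi$ is the evaluation at an element of $N^\vee$. The last formula shows that this element is $\theta_j|_{L_m}$. By Lemma~\ref{lem:dense}, every element of $N^\vee$ occurs in this way, so $\varphi$ is injective. Using~\eqref{eq:cantor}, we obtain
$$ |L_{m-1}|\ge|\widehat N|>|N^\vee|>|L_m|. $$
Therefore $|L_0|>|L_1|>|L_2|>\cdots$, which is impossible.
\end{proof}

\subsection{A complex without a precover}

The second construction is not a formal dual of the first one, and it is here that we use (W3). Let $\Lambda_2$ be the trivial extension of $R\times R\times k$ by $R\oplus P\oplus R$ whose modules are described as follows. A $\Lambda_2$-module $M$ consists of $R$-modules $M_0$ and $M_1$, a vector space $M_2$, and maps
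$$ \gamma\colon M_0\la M_1,\qquad \alpha\colon P\otimes_RM_1\la M_2,\qquad \beta\colon M_2\la M_0. $$
Here $\gamma$ is $R$-linear, $\alpha$ and $\beta$ are $k$-linear, and
$$ \alpha\circ(P\otimes_R\gamma)=0,\qquad \beta\alpha=0,\qquad \gamma\beta=0. $$

As before, $S_iN$ is the module with $N$ at the position $i$ and zero elsewhere. A morphism $M\to S_1N$ is an $R$-homomorphism $M_1\to N$ which vanishes on the image of $\gamma$. A morphism $M\to S_2L$ is a linear map $M_2\to L$ which vanishes on the image of $\alpha$. Inspecting the possible extensions, we see that
\begin{equation} \label{eq:second formulas}
\begin{split}
\Ext^1_{\Lambda_2}(S_0N,S_1W)&\cong\Hom_R(N,W),\\
\Ext^1_{\Lambda_2}(S_1N,S_1W)&\cong\Ext^1_R(N,W),\\
\Ext^1_{\Lambda_2}(S_2L,S_1W)&=0.
\end{split}
\end{equation}

Let $(\A_2,\B_2)$ be the cotorsion pair cogenerated by $S_1W$.

\begin{lemma} \label{lem:second complete}
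The cotorsion pair $(\A_2,\B_2)$ is complete. If $L$ is a vector space and $N=D(L)$, then $S_2L$, $S_1N$, $S_1\overline N$ and $S_0\overline N$ belong to $\A_2$.
\end{lemma}

\begin{proof}
By (W2) and Lemma~\ref{lem:universal}(1), the universal extension of any module by $S_1W$ lies in $\A_2$. This gives completeness. The second assertion follows from~\eqref{eq:second formulas}, (W3) and Lemma~\ref{lem:completion}(2).
\end{proof}

\begin{prop} \label{prop:no precover}
Fix an infinite vector space $K$ with $|K|\ge|P|$. Let $X$ be the complex with $S_2K$ in each degree $4m-1$, for $m\in\bbZ$, and zero in all other degrees. Then $X$ has no $\tilde\A_2$-precover.
\end{prop}

\begin{proof}
Suppose that $g\colon Y\to X$ is an $\tilde\A_2$-precover, and fix $\mu\ge|Y|+|W|+|K|$. Apply Lemma~\ref{lem:dense} to the cardinal $2^\mu$ to get $\nu=2^{2^\mu}$ and maps $(\theta_j)_{j<\nu}$. Put $L=k^{(\nu)}$ and $N=D(L)$. By (W3), we can identify $\widehat N$ with $\Hom_k(L^*,W)$. After choosing a non-zero element of $W$, we regard $L^*=k^\nu$ as a subspace of $W^\nu$. Let
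$$ \theta\colon L\la\overline N $$
be the linear map which sends the $j$-th basis vector to the class of $\theta_j|_{L^*}\in\widehat N$.

We define a $4$-periodic complex $T$. Its terms, written as triples $(M_0,M_1,M_2)$, are
\begin{align*}
T^{4m}&=(0,N,L), &&\textrm{with $\alpha$ the evaluation } P\otimes_RD(L)\to L,\\
T^{4m+1}&=(0,\widehat N,0),\\
T^{4m+2}&=(\overline N,\overline N,0), &&\textrm{with }\gamma=1,\\
T^{4m+3}&=(\overline N,0,L), &&\textrm{with }\beta=\theta.
\end{align*}
The differentials are obtained by splicing the evident exact sequences
\begin{align*}
&0\to S_2L\to T^{4m}\to S_1N\to 0, && 0\to S_1N\to T^{4m+1}\to S_1\overline N\to 0,\\
&0\to S_1\overline N\to T^{4m+2}\to S_0\overline N\to 0, && 0\to S_0\overline N\to T^{4m+3}\to S_2L\to 0.
\end{align*}
By Lemma~\ref{lem:second complete}, $T\in\tilde\A_2$. Choose a linear surjection $L\to K$. The composites $T^{4m-1}\to S_2L\to S_2K$ form a chain map $T\to X$, which must be of the form $gh$ for some $h\colon T\to Y$.

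Write $Z^n=Z^n(Y)$. The restriction of $h$ to $Z^{4m}(T)=S_2L$ induces a linear map
$$ L\la Z^{4m}_2\big/\alpha(P\otimes_RZ^{4m}_1). $$
Denote its image by $L_m$ and the resulting surjection by $\pi_m\colon L\to L_m$. Since $Y$ is acyclic, $g^{4m-1}$ factors through a morphism $Z^{4m}\to S_2K$. It follows that $L\to K$ factors through $\pi_m$. Hence $|K|\le|L_m|\le\mu$. We will prove in three steps that $|L_{m+1}|>|L_m|$ for all $m\in\bbZ$. Put $N_m=D(L_m)$.

\smallskip
\emph{Step 1. There is a morphism $u\colon Z^{4m+1}\to S_1N_m$ such that $uh\colon S_1N\to S_1N_m$ is given by $D(\pi_m)$.}

Choose a linear retraction of $Y^{4m}_2/\alpha(P\otimes_RZ^{4m}_1)$ onto its subspace $L_m$, and let $r\colon Y^{4m}_2\to L_m$ be the induced map. Consider the $R$-homomorphism
$$ Y^{4m}_1\la N_m, \qquad y\longmapsto\big(p\mapsto r\alpha(p\otimes y)\big). $$
It vanishes on $Z^{4m}_1$ and on the image of $\gamma$. So it defines a morphism $u$ on $Y^{4m}/Z^{4m}\cong Z^{4m+1}$. For $x\in T^{4m}_1=D(L)$ and $p\in P$, we have $r\alpha(p\otimes h(x))=rh(x(p))=\pi_m(x(p))$, as required.

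\smallskip
\emph{Step 2. There is a morphism $v\colon Z^{4m+2}\to S_1\overline{N_m}$ such that, if $\rho\colon\overline N\to\overline{N_m}$ is the map given by $vh$, then $\rho\theta\colon L\to\overline{N_m}$ is surjective.}

We have $Z^{4m+2}\in\A_2$ and $S_1\widehat{N_m}\in\B_2$. Hence $\iota u$ extends to a morphism $Y^{4m+1}\to S_1\widehat{N_m}$. Let $v$ be the morphism which it induces between the quotients $Z^{4m+2}$ and $S_1\overline{N_m}$. Composing the extension with $h$, we get a homomorphism $\widehat N\to\widehat{N_m}$ which extends $D(\pi_m)$ and induces $\rho$. There is only one homomorphism extending $D(\pi_m)$, because $\Hom_R(\overline N,W)=0$. By the naturality in (W3), it is the restriction map
$$ \Hom_k(L^*,W)\la\Hom_k(L_m^*,W) $$
along the embedding $\pi_m^*\colon L_m^*\to L^*$. As $|L_m^*|\le2^\mu$, Lemma~\ref{lem:dense} shows that each element of the target is the restriction of some $\theta_j$. Thus $\rho\theta$ is surjective.

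\smallskip
\emph{Step 3. We have $\Ker\pi_{m+1}\subseteq\Ker(\rho\theta)$.}

Let $x\in\Ker\pi_{m+1}$, so that $h^{4m+4}_2(x)=\alpha(z)$ for some $z\in P\otimes_RZ^{4m+4}_1$. Lift $z$ to $y\in P\otimes_RY^{4m+3}_1$. Then
$$ z'=h^{4m+3}_2(x)-\alpha(y) $$
lies in $Z^{4m+3}_2$, and $\beta(z')=h^{4m+3}_0(\theta x)$ because $\beta\alpha=0$. Lift $z'$ to $y'\in Y^{4m+2}_2$. Then
$$ z''=h^{4m+2}_0(\theta x)-\beta(y') $$
lies in $Z^{4m+2}_0$, and $\gamma(z'')=h^{4m+2}_1(\theta x)$ because $\gamma\beta=0$. Since $v$ vanishes on $\gamma(Z_0^{4m+2})$, we get $\rho\theta(x)=0$.

\smallskip
Steps 2 and 3 show that $L_{m+1}$ maps onto $\overline{N_m}$. As $L_m$ is infinite and $|L_m|\ge|P|$, we have by~\eqref{eq:cantor}
$$ |N_m|\le|L_m|^{|P|}\le2^{|L_m|}=|L_m^*|<|\widehat{N_m}|. $$
Therefore $|L_{m+1}|\ge|\overline{N_m}|=|\widehat{N_m}|>|L_m|$. This gives $|L_0|>|L_{-1}|>|L_{-2}|>\cdots$, a contradiction.
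\end{proof}

\section{The answer to Gillespie's question}
\label{sec:consequences}

We now put the two constructions together.

\begin{theor} \label{thm:main}
Assume \emph{(H)}. There are a ring $\Lambda$ and a complete cotorsion pair $(\A,\B)$ in $\Mod\Lambda$, cogenerated by a single module, such that:
\begin{enumerate}
\item The class $\tilde\B$ is not preenveloping in $\Cpx{\Mod\Lambda}$.
\item The class $\tilde\A$ is not precovering in $\Cpx{\Mod\Lambda}$.
\end{enumerate}
In particular, neither $(\dg\A,\tilde\B)$ nor $(\tilde\A,\dg\B)$ is complete.
\end{theor}

\begin{proof}
By Theorem~\ref{thm:setup}, the results of Section~\ref{sec:examples} apply. Put $\Lambda=\Lambda_1\times\Lambda_2$, $\A=\A_1\times\A_2$ and $\B=\B_1\times\B_2$. This cotorsion pair is cogenerated by the module $(S_1W\oplus S_2W,\,S_1W)$, and it is complete by Lemmas~\ref{lem:first complete} and~\ref{lem:second complete}. A preenvelope or precover over $\Lambda$ gives one over each factor. So (1) and (2) follow from Propositions~\ref{prop:no preenvelope} and~\ref{prop:no precover}.
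\end{proof}

\begin{cor} \label{cor:independence}
Consider the following two statements:
\begin{enumerate}
\item For every complete cotorsion pair $(\A,\B)$ of modules over any ring, the pair $(\dg\A,\tilde\B)$ is complete.
\item For every complete cotorsion pair $(\A,\B)$ of modules over any ring, the pair $(\tilde\A,\dg\B)$ is complete.
\end{enumerate}
If the existence of a strongly compact cardinal is consistent with ZFC, then neither statement is provable in ZFC. If Vop\v{e}nka's principle is consistent with ZFC, then both are independent of ZFC.
\end{cor}

\begin{proof}
The first assertion follows from Remark~\ref{rem:consistency} and Theorem~\ref{thm:main}. Vop\v{e}nka's principle implies the existence of a strongly compact cardinal, and it implies both statements by Proposition~\ref{prop:vopenka}. This gives the second assertion.
\end{proof}

The failure persists in the homotopy category $\Htp{\Mod\Lambda}$.

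\begin{cor} \label{cor:adjoints}
For the cotorsion pair of Theorem~\ref{thm:main}, the inclusion of $\tilde\B$ into $\Htp{\Mod\Lambda}$ as a full subcategory has no left adjoint, and that of $\tilde\A$ has no right adjoint.
\end{cor}

\begin{proof}
Given a complex $X$, choose $\B$-preenvelopes $b^n\colon X^n\to B^n$. Let $Y_0\in\tilde\B$ have the terms $B^n\oplus B^{n+1}$ and the differential $(x,y)\mapsto(y,0)$. Consider the chain map $X\to Y_0$ given by $x\mapsto(b^nx,b^{n+1}\partial x)$. Every null-homotopic map $\partial s+s\partial\colon X\to Y$ with $Y\in\tilde\B$ factors through it. Indeed, the terms of $Y$ lie in $\B$, so $s^n=t^nb^n$ for suitable $t^n$, and we can use the chain map $(x,y)\mapsto\partial t^nx+t^{n+1}y$.

If a left adjoint existed and $X\to Y_1$ represented its unit, then $X\to Y_0\oplus Y_1$ would be a $\tilde\B$-preenvelope in $\Cpx{\Mod\Lambda}$. This contradicts Theorem~\ref{thm:main}(1). The argument for $\tilde\A$ is dual.
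\end{proof}

\begin{rem}
By the positive results quoted in the introduction, the pair in Theorem~\ref{thm:main} is neither hereditary nor generated by a set. Corollary~\ref{cor:independence} shows that the theorem needs some hypothesis beyond ZFC, unless Vop\v{e}nka's principle is inconsistent. We do not know whether a counterexample exists in the constructible universe. We also do not know whether one can exist over a countable or a noetherian ring.
\end{rem}

\appendix
\section{Completeness under Vop\v{e}nka's principle}
\label{sec:vopenka}

Vop\v{e}nka's principle was applied to the completeness of cotorsion pairs by Cox~\cite{Cox}. Corollary~\ref{cor:independence} needs a statement for complexes without additional hypotheses on the pair, so we give a direct proof. It relies on Kunen's theorem~\cite{Kun} that there is no non-trivial elementary embedding $\rk_{\eta+2}\to\rk_{\eta+2}$.

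\begin{prop} \label{prop:vopenka}
Assume Vop\v{e}nka's principle and let $\Lambda$ be a ring. Then every cotorsion pair $(\F,\T)$ in $\Cpx{\Mod\Lambda}$ is complete.
\end{prop}

\begin{proof}
Call a morphism a \emph{$\T$-epimorphism} if it is an epimorphism with kernel in $\T$. Since $\F$ contains the projective objects, these are exactly the morphisms with the right lifting property with respect to all monomorphisms with cokernel in $\F$; compare~\cite[Proposition 4.2]{H}. In particular, they are closed under composition and under limits of continuous well-ordered towers.

Suppose that $(\F,\T)$ is not complete. By Salce's lemma, some complex $X_0$ admits no $\T$-epimorphism from an object of $\F$. We define a tower $(X_\xi)$, indexed by all ordinals, whose maps $\pi_{\xi\zeta}\colon X_\zeta\to X_\xi$ are $\T$-epimorphisms. At limit ordinals we take inverse limits. Given $X_\xi$, we know that $X_\xi\notin\F$, so there are non-split $\T$-epimorphisms onto $X_\xi$. Those of least set-theoretic rank form a set, and we let $X_{\xi+1}$ be their fibre product over $X_\xi$. Then $\pi_{\xi,\xi+1}$ is again a non-split $\T$-epimorphism.

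Let $\mathbb X$ be the class function which assigns to $\xi$ the part of the tower indexed by the ordinals $\le\xi$. Let $C$ be the closed unbounded class of limit ordinals $\delta>\omega$ such that $\Lambda\in\rk_\delta$ and $\mathbb X(\xi)\in\rk_\delta$ for all $\xi<\delta$. For $\delta\in C$, let $\delta'$ be the next element of $C$, and consider the structure
$$ \mathfrak M_\delta=(\rk_{\delta'},\in,\delta,C\cap\delta',\mathbb X|_{\delta'}). $$
By Vop\v{e}nka's principle, there is an elementary embedding $j\colon\mathfrak M_\delta\to\mathfrak M_\varepsilon$ with $\delta\ne\varepsilon$. As $j(\delta)=\varepsilon$, there is a least ordinal $\kappa\le\delta$ moved by $j$. We have $j(\kappa)>\kappa$, and $j$ is the identity on $\rk_\kappa$.

We claim that $\kappa\in C$. Otherwise, let $\eta\le\delta$ be the least element of $C$ above $\kappa$. Since $C$ is closed, $\eta$ is the least element of $C$ above some ordinal smaller than $\kappa$. Hence $j(\eta)=\eta$, and $j$ restricts to a non-trivial elementary embedding $\rk_{\eta+2}\to\rk_{\eta+2}$. This contradicts Kunen's theorem and proves the claim.

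It follows that $j$ fixes $\Lambda$ and all $X_\xi$ with $\xi<\kappa$, together with their elements. By elementarity, $j$ restricts to a morphism of complexes of $\Lambda$-modules $s\colon X_\kappa\to X_{j(\kappa)}$. For $\xi<\kappa$ and any element $x$ of $X_\kappa$, we have
$$ \pi_{\xi,j(\kappa)}(s(x))=j(\pi_{\xi\kappa}(x))=\pi_{\xi\kappa}(x). $$
As $X_\kappa=\varprojlim_{\xi<\kappa}X_\xi$, this means that $\pi_{\kappa,j(\kappa)}\circ s$ is the identity. But $\pi_{\kappa,j(\kappa)}$ factors through $\pi_{\kappa,\kappa+1}$, so the latter splits. This contradicts the construction of the tower.
\end{proof}

\end{document}
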